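\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bt}{\bar\tau}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\edge}{edge}

\begin{document}

\title[The Spectral Gap of Random Geometric Graphs]{The Spectral Gap of Random Geometric Graphs\\ Down to Logarithmic Degree}
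\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random geometric graph joins two of $n$ random points on the unit sphere of $\R^d$ when their inner product exceeds a threshold, chosen so that each edge has probability $p$. We determine its second eigenvalue up to a factor $1+o(1)$, in every dimension $d\ge3$, whenever $np\gg\log n$. For $p\to0$ it has the Erd\H{o}s--R\'enyi value $(2+o(1))\sqrt{np}$ above the dimension $d=2np\log(1/p)$, and it follows an explicit outlier formula below that dimension. For all $np\ge\log n$ we also prove a norm bound without logarithmic factors, improving on Liu, Mohanty, Schramm and Yang [STOC 2023] and on Fernandez and Zhu [2026].

Our analysis resembles one that Chenakkod, Derezi\'nski and Dong gave for subspace embeddings: remove the diagonal exactly, decouple the square-free quadratic form that remains, and compare its centered moments with those of a solvable model. We carry out the decoupling with no loss in the leading constant. This yields a norm inequality for arbitrary bounded kernel matrices, and the exact spectral edges of a broad class of inner-product kernel matrices.
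\end{abstract}

\maketitle

\section{Introduction}

Random geometric graphs are the basic model of a network whose edges are produced by hidden features of the vertices. In high dimension they arise in testing for latent geometry \cite{DGLU,BDER}, spectral clustering \cite{LS}, synchronization \cite{ABI}, and the construction of high-dimensional expanders \cite{LMSY}. Several of these applications rest on an estimate of the spectral gap.

\begin{definition}\label{def:rgg}
Let $d\ge3$ and $p\in(0,1/2]$, and let $x_1,\dots,x_n$ be independent uniform points on $\mathbb S^{d-1}$. Choose $\tau\ge0$ so that $\Pb(\ip{x_1}{x_2}\ge\tau)=p$. The \emph{random geometric graph} joins $i\neq j$ when $\ip{x_i}{x_j}\ge\tau$. We write $A$ for its adjacency matrix, and we set
\[
\bt=\E\big[\ip{x_1}{x_2}\,\big|\,\ip{x_1}{x_2}\ge\tau\big],\qquad
\theta=\bt\sqrt{\frac{np}{1-p}} .
\]
\end{definition}

Two effects compete for the second eigenvalue $\lambda_2(A)$. The coordinate functions of the sphere suggest eigenvalues near $np\bt$. The randomness of the sample suggests the value $2\sqrt{np(1-p)}$, which is correct when the edges are independent \cite{FK,BBK}. The parameter $\theta$ measures the first effect in units of $\sqrt{np(1-p)}$.

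The edges of a geometric graph are not independent, and the known estimates lose logarithmic factors in the second effect. Using the trace method, Liu, Mohanty, Schramm and Yang \cite{LMSY} bounded the nontrivial eigenvalues of the normalized adjacency matrix by roughly $\max\{\tau,\log^4(n)/\sqrt{np}\}$. Fernandez and Zhu \cite{FZ} combined decoupling with matrix concentration to obtain $\|A-\E A\|=O(\sqrt{np\log n}+np\tau)$ for sparse graphs with $np=\Omega(\log n)$. To our knowledge this is the best previous bound. It leaves open both the order and the constant of the noise term, and so it does not locate the transition between the two effects:

\smallskip
\textit{What is the second eigenvalue of a random geometric graph, and from which dimension on does the graph expand as well as an Erd\H{o}s--R\'enyi graph?}
\smallskip

We answer both questions whenever the expected degree is much larger than $\log n$. Here is the statement for sparse graphs. Theorem~\ref{t:full} covers all densities.

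\begin{theorem}[Second Eigenvalue]\label{t:sparse}
Suppose that $p\to0$ and $np/\log n\to\infty$, and let $d=d(n)\ge3$ be arbitrary. With high probability, both $\lambda_2(A)$ and $\|A-\E A\|$ equal
\[
(1+o(1))\sqrt{np}\cdot
\begin{cases}
2&\text{if }\theta\le1,\\
\theta+\theta^{-1}&\text{if }\theta>1.
\end{cases}
\]
\end{theorem}

The expression $\theta+\theta^{-1}$ is familiar from finite-rank deformations of Wigner matrices \cite{Peche}. In our setting the deformation has rank $d$, and both it and the noise are functions of the same $n$ points. In terms of the dimension, the transition reads as follows.

\begin{corollary}[Critical Dimension]\label{c:critical}
Under the assumptions of Theorem~\ref{t:sparse}, suppose that
\[
\frac{d}{2np\log(1/p)}\to\gamma\in(0,\infty].
\]
Then $\lambda_2(A)/\sqrt{np}$ converges in probability to $2$ if $\gamma\ge1$, and to $\gamma^{1/2}+\gamma^{-1/2}$ if $\gamma<1$.
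\end{corollary}

At the connectivity scale we obtain a bound with no logarithmic factor.

\begin{theorem}[Spectral Concentration]\label{t:logfree}
There is an absolute constant $C$ such that, for all $n\ge2$, $d\ge3$ and $p\le1/2$ with $np\ge\log n$, with probability at least $1-1/n$,
\[
\|A-\E A\|\le C\big(\sqrt{np}+np\bt\big).
\]
\end{theorem}

\section{Related Work}

The adjacency matrix $A$ is an example of a kernel matrix. For a fixed kernel, the spectrum of such a matrix converges to that of an integral operator \cite{KG}. For inner-product kernels in growing dimension, the limiting spectral distribution was found by El Karoui \cite{EK}, Cheng and Singer \cite{CS}, and Do and Vu \cite{DV} when $n\asymp d$, and by Lu and Yau \cite{LY} when $n$ is a power of $d$. Cao and Zhu \cite{CZ} found it for sparse geometric graphs and gave polylogarithmic bounds on the second eigenvalue; see also \cite{BB}.

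A limiting distribution does not exclude outliers. Fan and Montanari \cite{FM} identified the limiting norm for smooth odd kernels when $n\asymp d$, and Kogan, Nandy and Huang \cite{KNH} treated polynomial kernels under polynomial scaling. These results allow more general data distributions than ours. They do not cover the kernel of a sparse geometric graph, which is discontinuous and depends on $n$. General bounds based on decoupling and matrix concentration \cite{KRM,FZ} carry logarithmic factors, as do the classical bounds for random submatrices \cite{RV,Tropp}.

Our strategy has parallels with the work of Chenakkod, Derezi\'nski and Dong \cite{CDD} on sparse subspace embeddings, as explained in Section~\ref{s:ideas}. We use two known devices. The first writes multiplication by a random variable as a sum of raising and lowering operators. This is classical \cite{HO}, and Heidary \cite{Hei} recently used it to bound the moments of sparse embeddings. The second is the completion of a square that underlies Lehner's variational formula for the norm of a free operator \cite{Leh}.

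\section{Main Results}

\subsection{Random Geometric Graphs}

Put $a=d\theta^2/n$. We will see that $a\in(0,1]$ is the fraction of the variance of an edge that is explained by the linear function $\ip{x_i}{x_j}$. Define
\begin{equation}\label{eq:E}
E(\theta,a)=\inf_{\omega>\theta}\Big\{\omega+\frac{1-a}{\omega}+\frac{a}{\omega-\theta}\Big\}.
\end{equation}
Note that $\max\{2,\theta\}\le E(\theta,a)\le\theta+2$.

\begin{theorem}[Second Eigenvalue at All Densities]\label{t:full}
Suppose that $p\le1/2$ and $np/\log n\to\infty$, and let $d=d(n)\ge3$ be arbitrary. With high probability, both $\lambda_2(A)$ and $\|A-\E A\|$ equal
\[
(1+o(1))\,E(\theta,a)\sqrt{np(1-p)}.
\]
\end{theorem}

\begin{remark}
Every degree is binomial, so here all degrees are $(1+o(1))np$ with high probability. Dividing by $np$ therefore gives the second eigenvalue of the random walk. The degree assumptions are of the right order. As $d\to\infty$ the graph tends to $G(n,p)$, where vertices of high degree create outliers once $np$ falls below a constant multiple of $\log n$ \cite{ADK,TY}.
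\end{remark}

\subsection{A Norm Inequality for Kernel Matrices}

Let $k$ be a bounded, symmetric, measurable kernel on a probability space $(\mathcal X,\mu)$, and let $T$ be its integral operator on $L^2(\mu)$. Given independent points $x_1,x_2,\dots$ with law $\mu$, the \emph{kernel matrix} $K$ is the $n\times n$ matrix with
\[
K_{ij}=k(x_i,x_j)\quad(i\ne j),\qquad K_{ii}=0 .
\]
Define the iterated kernels by $k_1=k$ and $k_{t+1}(x,y)=n\int k(x,z)k_t(z,y)\,d\mu(z)$. For a finite set $S$ of indices, $K[S]$ denotes the zero-diagonal kernel matrix of the points $(x_i)_{i\in S}$. For $t\ge2$ we write $K_t[S]=(k_t(x_i,x_j))_{i,j\in S}$, with the diagonal included.

The next theorem bounds $K$ in terms of $T$ and of very small sets of points.

\begin{theorem}[Norm Inequality]\label{t:norm}
Let $|k|\le1$, let $n$ exceed an absolute constant, and let $1\le m<n$ and $\eta>0$. Suppose that, with probability at least $1-\delta$, all sets $S\subset[n^{24}]$ with $|S|\le m+1$ satisfy
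\[
\|K[S]\|\le b\qquad\text{and}\qquad\|K_2[S]\|\le v.
\]
Then, with probability at least $1-2\delta-2e^{-n}-2n(1+\eta)^{-2m}$,
\[
\|K\|\le(1+\eta)\big(n\|T\|+2\sqrt v+b+2n^{-1/2}\big).
\]
\end{theorem}

\begin{remark}
One takes $m$ of order $\log n$. The trivial choice $v=(m+1)\sup_xk_2(x,x)$ gives the familiar factor $\sqrt{\log n}$. If the functions $k(x_i,\cdot)$ are nearly orthogonal, then $v$ is close to $\sup_x k_2(x,x)$ and that factor disappears.
\end{remark}

\subsection{Edges of Inner-Product Kernel Matrices}

Now let $\mu$ be uniform on $\mathbb S^{d-1}$, $d\geq 3$, and let $k(x,y)$ depend only on $\ip xy$. We call $k$ \emph{normalized} if
\[
|k|\le1,\qquad\int k(x,y)\,d\mu(y)=0,\qquad n\int k(x,y)^2\,d\mu(y)=1 .
\]
Let $\theta_+=\sup\spec(nT)\ge0$. Let $\nu$ be the spectral measure of $nT$ at the unit vector $\sqrt n\,k(x,\cdot)$, which does not depend on $x$. Define
\begin{equation}\label{eq:edge}
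\edge(k)=\inf_{\omega>\theta_+}\Big\{\omega+\int\frac{d\nu(s)}{\omega-s}\Big\}.
\end{equation}

\begin{definition}
A sequence of normalized kernels, indexed by $n$, is \emph{locally incoherent} if, for all fixed integers $C\ge1$ and $t\ge2$,
\[
\max_{S\subset[n^C],\ |S|\le C\log n}\Big(\|K[S]\|+\big\|K_t[S]-k_t(x,x)I\big\|\Big)\to0\quad\text{in probability}.
\]
\end{definition}

\begin{theorem}[Spectral Edge]\label{t:edge}
Consider a locally incoherent sequence of normalized kernels with $d\to\infty$ and $n\|T\|=O(1)$. Then $\lambda_r(K)-\edge(k)\to0$ in probability for every fixed $r\ge1$.
\end{theorem}

Applying the theorem to $-k$ gives the lower edge. The next corollary needs no smoothness or parity of the kernel, and only a weak relation between $n$ and $d$.

\begin{corollary}\label{c:kernel}
Normalized kernels with $n\|T\|=O(1)$, $\sup|k|=o(1/\log n)$ and $d/\log^3n\to\infty$ are locally incoherent. In particular, Theorem~\ref{t:edge} applies to them.
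\end{corollary}

\subsection{Outline of the Paper}
Sections \ref{s:ideas} and \ref{s:sketch} explain the method and sketch the argument for geometric graphs. Section~\ref{s:prelim} collects facts about the sphere. Theorem~\ref{t:norm} is proved in Section~\ref{s:norm}, Theorem~\ref{t:edge} in Section~\ref{s:edge}, and the results on graphs in Section~\ref{s:rgg}.

\subsection{Notation}
We write $\lambda_r(F)$ for the $r$th largest eigenvalue of a symmetric matrix $F$, and $F[S]$ for its principal submatrix on $S$. The symbols $\|F\|$ and $\|F\|_{\max}$ denote the operator norm and the largest absolute entry, and $|u|$ is the Hilbert space norm of a vector. An event holds \emph{with high probability} if its probability tends to one. To prove convergence in probability we pass to subsequences freely.

\section{Main Ideas}\label{s:ideas}

The centered and rescaled adjacency matrix $(A-\E A)/\sqrt{np(1-p)}$ is the kernel matrix $K$ of the normalized kernel
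\begin{equation}\label{eq:cap}
k(x,y)=\frac{\mathbf 1\{\ip xy\ge\tau\}-p}{\sqrt{np(1-p)}} .
\end{equation}

\textbf{Failure of black-box decoupling.}
The usual decoupling inequality replaces $k(x_i,x_j)$ by $k(x_i,x_j')$, where the $x_j'$ are independent copies. Given the $x_i$, the columns are then independent. The decoupling costs a constant factor, and matrix concentration costs a further $\sqrt{\log n}$. The universality theorem of Brailovskaya and van Handel \cite{BvH} removes such logarithms when each independent summand is small compared with the sum. Here one column already has norm about $1$, which for bounded $\theta$ is the order of the whole matrix.

\textbf{Key idea: Remove the diagonal and compare centered moments.}
For sparse embeddings, the authors of \cite{CDD} observed that fixing the column norms cancels the diagonal part of the Gram error. What remains is a square-free quadratic form in independent variables. They separate the two copies of the randomness, and compare centered moments of logarithmic order with those of a Gaussian model.

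The matrix $K$ has a similar form. We view the $n$ points as a random subset of a larger population with zero-diagonal kernel matrix $M$. Up to zero rows and columns, the matrix of interest is then
\[
DMD=\sum_{i\ne j}\delta_i\delta_jM_{ij}e_ie_j^\top,
\]
where $D=\operatorname{diag}(\delta_i)$ and the $\delta_i$ are independent Bernoulli variables with mean $\rho$. Since the columns are not small, the cumulant expansion of \cite{CDD} does not apply. We compare with an operator on a free Fock space instead, and this requires two further techniques.

\textbf{Key technique: Exact decoupling.}
Split each selector into its mean and its fluctuation. In an orthonormal basis of functions of $\delta$, the matrix $DMD$ becomes an operator
\[
\cK=H+L+L^*+X .
\]
The term $H$ takes the mean on both sides. The term $L$ takes the fluctuation on one side only. It plays the role of the decoupled form in \cite{CDD}, and its size is governed by the conditional variance $\rho M^2$. The term $X$ takes the fluctuation on both sides. A moment of order $2m$ involves at most $m+1$ selectors at a time, so $X$ sees only principal submatrices of $M$ of that size. The zero diagonal is what allows these to be small. Completing a square then bounds $H+L+L^*$ with the correct constant.

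\textbf{Key technique: A finite population.}
The resulting bound is a maximum over all sets of $m+1$ points of the population. On the whole sphere this maximum is attained at clusters of nearly equal points, and the factor $\sqrt{\log n}$ returns. A random population of size $n^{O(1)}$ is large enough to approximate $T$, and in high dimension it contains no such cluster.

\section{Proof Sketch for Random Geometric Graphs}\label{s:sketch}

\begin{proof}[Proof sketch of Theorem~\ref{t:sparse} for bounded $\theta$]
Draw $N=n^{O(1)}$ points and let $\rho=n/N$. Exact decoupling (Proposition~\ref{p:decouple}) shows that, for any $\omega>\lambda_1(\rho M)$, the top eigenvalue of the sample is essentially at most
\[
\omega+\max_{|S|=O(\log n)}\lambda_1\Big(\big(M+\rho M(\omega-\rho M)^{-1}M\big)[S]\Big).
\]
The spectrum of $\rho M$ is close to that of $nT$, so any fixed $\omega>\theta$ is allowed.

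Suppose for simplicity that $p\le n^{-1/2}$. Small subgraphs of the population have bounded degeneracy, which gives $\|M[S]\|=O(\sqrt{\log n/(np)})$. The second matrix is close to $\omega^{-1}I$, because distinct caps are nearly uncorrelated and almost all the variance of $k$ lies where $nT$ is negligible. The bound becomes $\inf_{\omega>\theta}(\omega+\omega^{-1})$, which is the value in the theorem.

For the lower bound we evaluate a random linear function at the sample points. The same operators $H$ and $L$ give the limiting spectral measure of $K$ at this vector, and its support reaches the same value.
\end{proof}

\section{Preliminaries}\label{s:prelim}

\subsection{Spherical Harmonics}
We use the following standard facts \cite[Chapter 2]{AH}. Let $\cY_j$ be the space of spherical harmonics of degree $j$ on $\mathbb S^{d-1}$, and let $D_j=\dim\cY_j$. Then $D_1=d$ and $D_j\ge d$ for $j\ge1$. The projection onto $\cY_j$ has kernel $D_jP_{j,d}(\ip xy)$, where $P_{j,d}$ is the Gegenbauer polynomial with $P_{j,d}(1)=1$. The variable $s=\ip{x_1}{x_2}$ has density $c_d(1-s^2)^{(d-3)/2}$.

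For an inner-product kernel, $nT$ acts on $\cY_j$ as the scalar $\theta_j=n\E[k(x_1,x_2)P_{j,d}(s)]$. If $k$ is normalized, then $\theta_0=0$, and Parseval's identity gives, for $t\ge2$,
\begin{equation}\label{eq:harm}
\nu=\sum_{j\ge1}\frac{D_j\theta_j^2}{n}\,\delta_{\theta_j},\qquad
k_t(x,y)=\sum_{j\ge1}\frac{D_j\theta_j^t}{n}P_{j,d}(\ip xy).
\end{equation}
In particular, $k_t(x,x)=\int s^{t-2}d\nu(s)$.

Laplace's formula states that $P_{j,d}(s)=\E(s+\mathrm i\sqrt{1-s^2}\,u)^j$, where $u$ is one coordinate of a uniform point on $\mathbb S^{d-2}$. The base has modulus at most one, and $\E u^2=1/(d-1)$. Hence, for $j\ge1$,
\begin{equation}\label{eq:laplace}
|P_{j,d}(s)|\le\min\Big\{1,\ \sqrt{s^2+\tfrac1{d-1}}\Big\}.
\end{equation}
Combining this with \eqref{eq:harm}, we obtain
\begin{equation}\label{eq:kt}
|k_t(x,y)|\le(n\|T\|)^{t-2}\sqrt{\ip xy^2+\tfrac1{d-1}},\qquad t\ge2.
\end{equation}

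\subsection{Spherical Caps}

\begin{lemma}\label{l:caps}
Let $F(u)=\Pb(s\ge u)$, and let $p,\tau,\bt,\theta$ be as in Definition~\ref{def:rgg}.
\begin{enumerate}[(a)]
\item $F(u)\le e^{-du^2/2}$ for $u\ge0$, and $F(c\tau)\le(2p)^c$ for $c\ge1$.
\item $1/3\le d\bt^2\le2\log(1/p)$.
\item If $\bt\le1/8$, then $\log(1/p)\le11\,d\bt^2$. If $p\to0$ and $\bt\to0$, then $d\bt^2=(2+o(1))\log(1/p)$.
\item The kernel \eqref{eq:cap} has $\theta_1=\theta$, and $|\theta_j|\le\theta\min\{1,\sqrt{\tau^2+1/d}\}$ for $j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The even moments of $s$ are at most those of $N(0,1/d)$, so $\E e^{us}\le e^{u^2/(2d)}$. This gives the first bound. The density of $s$ is log-concave, and hence so is $F$. Therefore $p=F(\tau)\ge F(0)^{1-1/c}F(c\tau)^{1/c}$, where $F(0)=1/2$.

(b) Since $\tau\ge0$, we have $\bt\ge\E|s|$. H\"older's inequality gives $(\E|s|)^2\ge(\E s^2)^3/\E s^4\ge1/(3d)$. By Jensen's inequality, $e^{u\bt}\le p^{-1}e^{u^2/(2d)}$, and we take $u=d\bt$.

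(c) Chebyshev's inequality gives $\Pb(|s|\le2/\sqrt d)\ge3/4$, so $c_d\ge\sqrt d/6$. Put $u=\tau+d^{-1/2}$. By (b), $u\le3\bt\le3/8$. Integrating the density over $[\tau,u]$ gives $p\ge\frac16(1-u^2)^{d/2}$, and so
\[
\log(1/p)\le\log6+\frac{du^2}{2(1-u^2)}.
\]
The first claim follows from $u\le3\bt$ and $d\bt^2\ge1/3$. The second follows from $\sqrt d\,u\le\sqrt d\,\bt+1$ and the upper bound in (b).

(d) The Gegenbauer equation and the derivative formula read
\begin{align*}
\big((1-s^2)^{(d-1)/2}P_{j,d}'\big)'&=-j(j+d-2)(1-s^2)^{(d-3)/2}P_{j,d},\\
P_{j,d}'&=\frac{j(j+d-2)}{d-1}P_{j-1,d+2}.
\end{align*}
For $j\ge1$ they give
\[
\int_\tau^1P_{j,d}(s)(1-s^2)^{(d-3)/2}ds=\frac{(1-\tau^2)^{(d-1)/2}}{d-1}P_{j-1,d+2}(\tau).
\]
Thus $\theta_j=\theta_1P_{j-1,d+2}(\tau)$, and \eqref{eq:laplace} applies. Finally, $\theta_1=np\bt/\sqrt{np(1-p)}=\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:kernel}]
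We have $\|K[S]\|\le|S|\sup|k|=o(1)$. By Lemma~\ref{l:caps}(a), with high probability all inner products between distinct points among the first $n^C$ are $O(\sqrt{\log n/d})$. By \eqref{eq:kt}, the off-diagonal part of $K_t[S]$ then has norm $O(\sqrt{\log^3n/d})=o(1)$.
\end{proof}

\subsection{Sampling from a Population}
Given $N>n$, let $M=K[\{1,\dots,N\}]$ and $\rho=n/N$. Let $\delta_1,\dots,\delta_N$ be Bernoulli variables with mean $\rho$, independent of each other and of the points. Put $R=\{i:\delta_i=1\}$. We set $\lambda_r=-\infty$ for a matrix with fewer than $r$ rows.

\begin{lemma}\label{l:size}
For all real $z$ and all $1\le r\le n$,
\[
\Pb(\lambda_r(K)>z)\le2\Pb(\lambda_r(M[R])>z),\qquad
\Pb(\lambda_r(K)\le z)\le2\Pb(\lambda_r(M[R])\le z).
\]
The first inequality also holds with the operator norm in place of $\lambda_r$.
\end{lemma}

\begin{proof}
Given $|R|$, the matrix $M[R]$ is a kernel matrix of $|R|$ independent points. By interlacing, $\lambda_r$ and the norm can only increase when points are added. A binomial variable with integer mean $n$ has median $n$ \cite{KB}. Hence each of the events $|R|\ge n$ and $|R|\le n$ has probability at least $1/2$.
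\end{proof}

\section{Full Proof of Theorem~\ref{t:norm}}\label{s:norm}

\subsection{Proving the exact decoupling inequality}\label{ss:decouple}
In this subsection $M$ is any deterministic symmetric $N\times N$ matrix with zero diagonal. Let $\cE$ be the space of $\R^N$-valued functions of $\delta$, with inner product $\E\ip fg$. Matrices act on $\cE$ pointwise. An orthonormal basis of $\cE$ is given by
\[
[i,S]=e_i\,\chi_S,\qquad\chi_S=\prod_{j\in S}\frac{\delta_j-\rho}{\sqrt{\rho(1-\rho)}},\qquad i\in[N],\ S\subset[N].
\]
Let $\cE_0$ be the span of the $[i,S]$ with $i\notin S$, and call $|S|$ the \emph{level} of such a vector. Define an isometry $J:\cE_0\to\cE$ by $J[i,S]=[i,S\cup\{i\}]$. Then $\cE=\cE_0\oplus J\cE_0$, and $P=I-JJ^*$ is the projection onto $\cE_0$.

We use the following observation repeatedly. If $f\in\cE_0$ has levels at most $m$, then
\begin{equation}\label{eq:local}
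Jf=\sum_{|S|\le m+1}w_S\,\chi_S,\quad\text{where each }w_S\in\R^N\text{ is supported on }S .
\end{equation}
Therefore, for a symmetric matrix $F$, the form $\ip{Jf}{FJf}=\sum_Sw_S^\top Fw_S$ involves only the submatrices $F[S]$ with $|S|\le m+1$.

Define $W=\sqrt\rho\,I+\sqrt{1-\rho}\,J$ on $\cE_0$. It is an isometry, and $W[i,S]=\rho^{-1/2}\delta_ie_i\chi_S$. Its range consists of the random vectors supported on $R$, so $WW^*=D$. Hence the operator $\cK=W^*MW$ on $\cE_0$ satisfies
\begin{equation}\label{eq:intertwine}
W\cK=(DMD)W .
\end{equation}
Expanding $W$, we get $\cK=H+L+L^*+X$, where
\begin{equation}\label{eq:HLX}
H=\rho\,PM,\qquad L=\sqrt{\rho(1-\rho)}\,PMJ,\qquad X=(1-\rho)J^*MJ .
\end{equation}
The operators $H$ and $X$ preserve the level, and $L$ raises it by one.

For $\omega>\lambda_1(\rho M)$, put
\[
Z_m(M,\omega)=\omega+\max_{1\le|S|\le m+1}\lambda_1\Big(\big(M+\rho M(\omega-\rho M)^{-1}M\big)[S]\Big).
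\]
The maximum is nonnegative, because the matrix inside it has a nonnegative diagonal.

\begin{proposition}[Exact Decoupling]\label{p:decouple}
Let $z_+\ge Z_m(M,\omega_+)$ and $z_-\ge Z_m(-M,\omega_-)$ for admissible $\omega_\pm$, and put $z=(z_++z_-)/2$. Then, for every $\eta>0$,
\[
\Pb\Big(\spec(M[R])\not\subset[-z_--\eta z,\ z_++\eta z]\Big)\le n(1+\eta)^{-2m}.
\]
\end{proposition}

\begin{proof}
Let $f\in\cE_0$ have levels at most $m$. Put $w=\sqrt{1-\rho}\,Jf$ and $Y=\omega_+-\rho M\succ0$. Then
\[
\ip f{\cK f}=\rho\ip f{Mf}+2\sqrt\rho\,\ip f{Mw}+\ip w{Mw}.
\]
Since $|Y^{1/2}f-\sqrt\rho\,Y^{-1/2}Mw|^2\ge0$, the middle term is at most $\ip f{Yf}+\rho\ip w{MY^{-1}Mw}$. Using \eqref{eq:local} and $|w|\le|f|$, we obtain
\[
\ip f{\cK f}\le\omega_+|f|^2+\ip w{(M+\rho MY^{-1}M)w}\le z_+|f|^2 .
\]
The same argument for $-M$ gives $\ip f{\cK f}\ge-z_-|f|^2$.

Let $\cK_m$ be the compression of $\cK$ to levels at most $m$, and let $c=(z_+-z_-)/2$. We have shown that $\|\cK_m-c\|\le z$. Since $\cK$ changes the level by at most one, $(\cK-c)^m[i,\emptyset]=(\cK_m-c)^m[i,\emptyset]$. By \eqref{eq:intertwine} and $De_i=\sqrt\rho\,W[i,\emptyset]$,
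\[
\E\Tr(M[R]-c)^{2m}=\rho\sum_{i=1}^N\big|(\cK-c)^m[i,\emptyset]\big|^2\le nz^{2m}.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{c:crude}
Suppose that $\|\rho M\|\le\theta'$, and that $\|M[S]\|\le b$ and $\|(\rho M^2)[S]\|\le v'$ for all $|S|\le m+1$, where $v'>0$. Then one may take $z_\pm=\theta'+2\sqrt{v'}+b$ in Proposition~\ref{p:decouple}.
\end{corollary}

\begin{proof}
Take $\omega_\pm=\theta'+\sqrt{v'}$. Then $\rho M(\omega_\pm\mp\rho M)^{-1}M\preceq\rho M^2/\sqrt{v'}$.
\end{proof}

\subsection{Controlling the population matrix}
We return to the random matrix $M$. Write $M_t=K_t[\{1,\dots,N\}]$ for $t\ge2$, and $M_1=M$.

\begin{lemma}[Population]\label{l:pop}
Let $|k|\le1$, fix $t_0\ge3$, and let $N=n^{6t_0+6}$. Let $h$ be a further measurable kernel with $|h|\le1$. For $n$ large in terms of $t_0$, the following hold with probability at least $1-e^{-n}$.
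\begin{enumerate}[(a)]
\item $\|\rho^{t-1}M^t-M_t\|_{\max}\le n^{-4}$ for $2\le t\le t_0$.
\item $\lambda_1(\pm\rho M)\le\max\{0,\sup\spec(\pm nT)\}+n^{-1/2}$.
\item For all $i,j\in[N]$,
\[
\Big|\rho\sum_{l\ne i}k(x_i,x_l)h(x_l,x_j)-n\int k(x_i,z)h(z,x_j)\,d\mu(z)\Big|\le nN^{-1/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (c). Given $x_i$ and $x_j$, the terms with $l\notin\{i,j\}$ are independent and bounded by one. By Hoeffding's inequality, their sum is within $N^{2/3}/2$ of its mean, except with probability $2\exp(-N^{1/3}/8)$. The indices $i,j$ change the comparison by at most $3$. A union bound gives (c), whether or not the term $l=j$ is included.

Apply the same estimate to the kernels $k_t/n^{t-1}$, which are bounded by one. We obtain $\|\rho MM_t-M_{t+1}\|_{\max}\le n^tN^{-1/3}$ for $1\le t<t_0$. The absolute row sums of $\rho M$ are at most $n$. By induction,
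\[
\|\rho^{t-1}M^t-M_t\|_{\max}\le(t-1)n^{t-1}N^{-1/3}\le n^{-4},
\]
which is (a). The total failure probability is at most $2t_0N^2\exp(-N^{1/3}/8)\le e^{-n}$.

For (b), put $\theta_+=\max\{0,\sup\spec(nT)\}\le n$. Suppose that $\rho Mu=\lambda u$ with $|u|=1$ and $\lambda>\theta_+$. By (a), $|\lambda^t-\rho\,u^\top M_tu|\le n^{-3}$ for $t=2,3$. The function $g=\sum_iu_ik(x_i,\cdot)$ satisfies
\[
u^\top M_3u=n\ip g{nTg}\le\theta_+\,n|g|^2=\theta_+\,u^\top M_2u .
\]
Hence $(\lambda-\theta_+)^3\le\lambda^3-\theta_+\lambda^2\le(1+\theta_+)n^{-3}\le2n^{-2}$, so $\lambda\le\theta_++n^{-1/2}$ for large $n$. The other sign is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:norm}]
Apply Lemma~\ref{l:pop} with $t_0=3$, so that $N=n^{24}$. With probability at least $1-\delta-e^{-n}$, the assumptions of Corollary~\ref{c:crude} hold with $\theta'=n\|T\|+n^{-1/2}$ and $v'=v+n^{-3}$. Condition on such a population and apply Proposition~\ref{p:decouple}. Lemma~\ref{l:size} transfers the resulting bound from $M[R]$ to $K$.
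\end{proof}

\section{Full Proof of Theorem~\ref{t:edge}}\label{s:edge}

In this section we write $\nu_n$ and $\theta_{+,n}$ for the quantities in \eqref{eq:edge}. Passing to a subsequence, we assume that $\nu_n\to\nu$ weakly and $\theta_{+,n}\to\theta_*$. Fix $B$ with $n\|T\|\le B$. Put
\[
\alpha_t=\int s^t\,d\nu(s),\qquad\Phi(\omega)=\omega+\int\frac{d\nu(s)}{\omega-s},\qquad E_*=\inf_{\omega>\theta_*}\Phi(\omega).
\]
The measure $\nu$ is supported on $[-B,\theta_*]$. We first note that
\begin{equation}\label{eq:cont}
\edge(k)\to E_* .
\end{equation}
Indeed, the functions $\Phi_n$ defined by $\nu_n$ converge to $\Phi$ uniformly on $[\theta_*+\epsilon,\infty)$ for every $\epsilon>0$. Also $\Phi_n(\omega+\epsilon)\le\Phi_n(\omega)+\epsilon$ for $\omega>\theta_{+,n}$, and likewise for $\Phi$. So the values of $\omega$ near the left endpoint can be ignored.

Fix $t_0\ge3$ and $C$, and let $N=n^{6t_0+6}$. By local incoherence and Lemma~\ref{l:pop}, with high probability the population satisfies
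\begin{equation}\label{eq:good}
\begin{gathered}
\spec(\rho M)\subset[-B-o(1),\theta_*+o(1)],\qquad\|M[S]\|=o(1),\\
\big\|(\rho^{t-1}M^t)[S]-\alpha_{t-2}I\big\|=o(1)\quad(2\le t\le t_0),
\end{gathered}
\end{equation}
uniformly over $|S|\le C\log n$. In particular, Corollary~\ref{c:crude} allows $z_\pm=B+3$. Taking $\eta=1$ and $m=\lceil\log n\rceil$, we see that with high probability
\begin{equation}\label{eq:apriori}
\|M[R]\|\le2B+6 .
\end{equation}
This bound does not depend on $t_0$.

\subsection{Proving the upper bound}
Fix $\epsilon\in(0,1)$, and choose $\omega>\theta_*$ with $\Phi(\omega)\le E_*+\epsilon$. Choose a polynomial $q$ such that
\[
\frac1{\omega-s}\le q(s)\le\frac1{\omega-s}+\epsilon\qquad\text{for }-B-1\le s\le\frac{\theta_*+\omega}2 .
\]
Take $t_0=\deg q+3$ and $m=\lceil\log n/\log(1+\epsilon)\rceil$, and let $C$ be large enough that $m+1\le C\log n$. On the event \eqref{eq:good}, for large $n$,
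\[
\rho M(\omega-\rho M)^{-1}M\preceq\rho M^2q(\rho M),\qquad
\Big\|\big(\rho M^2q(\rho M)\big)[S]-\Big(\int q\,d\nu\Big)I\Big\|=o(1).
\]
Hence $Z_m(M,\omega)\le E_*+3\epsilon$. We apply Proposition~\ref{p:decouple} with $z_+=E_*+3\epsilon$, $z_-=B+3$ and $\eta=\epsilon$. Since $E_*\le B+2$, it gives $\lambda_1(M[R])\le E_*+(B+7)\epsilon$ with high probability. By Lemma~\ref{l:size}, the same holds for $K$.

\subsection{The comparison model}
Let $\cF=\R\Omega\oplus\bigoplus_{t\ge1}L^2(\nu)^{\otimes t}$, where $\Omega$ is a unit vector. Define $L_\infty\Omega=1$, and $L_\infty f=1\otimes f$ on the other summands. Let $H_\infty\Omega=\theta_*\Omega$, and on the other summands let $H_\infty$ multiply the leftmost tensor factor by the variable $s$. Then
\begin{equation}\label{eq:model}
H_\infty\Omega=\theta_*\Omega,\qquad L_\infty^*\Omega=0,\qquad L_\infty^*H_\infty^tL_\infty=\alpha_tI\quad(t\ge0).
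\end{equation}
Let $\sigma$ be the spectral measure of $\cK_\infty=H_\infty+L_\infty+L_\infty^*$ at $\Omega$. It is supported on $[-B-2,B+2]$.

\begin{lemma}\label{l:model}
$\max\supp\sigma\ge E_*$.
\end{lemma}

\begin{proof}
Let $\cK'$ be the compression of $\cK_\infty$ to the summands with $t\ge1$. For large real $z$, put $\Sigma(z)=\ip1{(z-\cK')^{-1}1}$. Taking a Schur complement at $\Omega$ gives
\[
G(z):=\int\frac{d\sigma(u)}{z-u}=\frac1{z-\theta_*-\Sigma(z)} .
\]
On the summands with $t\ge2$, the compression of $\cK_\infty$ is $\cK'\otimes I$. A second Schur complement, at the summand $t=1$, gives
\[
\Sigma(z)=\int\frac{d\nu(s)}{z-s-\Sigma(z)} .
\]
Thus $\omega(z)=\theta_*+1/G(z)$ satisfies $\Phi(\omega(z))=z$ for large $z$. On the whole interval $z>\max\supp\sigma$, the function $G$ is positive and real analytic. So $\omega(z)>\theta_*$ there, and the identity extends by analyticity. Every $z$ in this interval is therefore at least $\inf\Phi=E_*$.
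\end{proof}

\subsection{Proving the lower bound}
The eigenvalues $\theta_j$ tend to zero as $j\to\infty$ for each $n$. We can therefore choose $j=j(n)\ge1$ with $\theta_j\to\theta_*$. Let $\Gamma=(P_{j,d}(\ip{x_i}{x_l}))_{i,l\le N}$, which is positive semidefinite with unit diagonal. Given the points, let $v\in\R^N$ be a centered Gaussian vector with covariance $\Gamma/n$, independent of $\delta$. Write $v_R$ for its restriction to $R$.

\begin{lemma}[Test Vectors]\label{l:test}
With high probability, for all $0\le t\le t_0$,
\begin{equation}\label{eq:test}
\rho|v|^2=1+o(1),\qquad\|v\|_\infty=o(1),\qquad\|(\rho M)^tv-\theta_j^tv\|_\infty\le1/n .
\end{equation}
For any fixed number of conditionally independent copies of $v$, the Gram matrix of their restrictions to $R$ tends to the identity in probability.
\end{lemma}

\begin{proof}
For $i\ne l$ we have $\E\Gamma_{il}^2=1/D_j\le1/d$. Given the points, $\rho|v|^2$ has mean one and variance $2N^{-2}\sum_{i,l}\Gamma_{il}^2$. This variance tends to zero in expectation. Similarly, given the points and $R$, the Gram matrix has mean $(|R|/n)I$. Each of its entries has variance at most $2n^{-2}\sum_{i,l\in R}\Gamma_{il}^2$, whose expectation is at most $2/n+2/d$. A Gaussian tail bound gives $\|v\|_\infty\le n^{-1/2}\log n$ with high probability.

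By Lemma~\ref{l:pop}(c) with $h=P_{j,d}(\ip\cdot\cdot)$, we have $\|(\rho M-\theta_j)\Gamma\|_{\max}\le nN^{-1/3}$. So each entry of the Gaussian vector $u=(\rho M-\theta_j)v$ has variance at most $2nN^{-1/3}$. With high probability, $\|u\|_\infty\le n^{-t_0-1/2}\log n$. Telescoping gives $\|(\rho M)^tv-\theta_j^tv\|_\infty\le tn^{t-1}\|u\|_\infty\le1/n$.
\end{proof}

\begin{proposition}[Comparison of Moments]\label{p:moments}
For every fixed $0\le m\le t_0-2$,
\[
v_R^\top M[R]^mv_R\to\int u^m\,d\sigma(u)\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
Condition on points and a vector $v$ that satisfy \eqref{eq:good} and \eqref{eq:test}. We use the operators of Section~\ref{ss:decouple}. All operator estimates in this proof refer to vectors whose levels are bounded by a constant.

\emph{Step 1: The relations \eqref{eq:model} hold approximately.}
Put $\Lambda_t=\rho^{t-1}J^*M^tJ$. By \eqref{eq:local} and \eqref{eq:good},
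\[
\Lambda_1=o(1),\qquad\Lambda_t=\alpha_{t-2}I+o(1)\quad(2\le t\le t_0).
\]
In particular, $X=o(1)$. By \eqref{eq:HLX}, for $0\le t\le m$,
\[
L^*H^tL=(1-\rho)\rho^{t+1}J^*M(PM)^{t+1}J .
\]
Substitute $P=I-JJ^*$ and expand. The term with no factor $JJ^*$ is $(1-\rho)\Lambda_{t+2}$. A term with $l\ge1$ such factors is, up to sign, $(1-\rho)\rho^l$ times a product of $l+1$ of the operators $\Lambda$. As $\rho\to0$, we get
\[
L^*H^tL=\alpha_tI+o(1).
\]
The case $t=0$ shows that $L$ is bounded, and $\|H\|\le\|\rho M\|=O(1)$.

Put $\xi=\sqrt\rho\sum_iv_i[i,\emptyset]$, so that $W\xi=Dv$. Since $\xi$ has level zero, $L^*\xi=0$. By \eqref{eq:test}, $|\xi|\to1$ and $|H\xi-\theta_j\xi|\le\sqrt{\rho N}/n\to0$.

\emph{Step 2: Normal forms.}
Call $H^{t_l}L\cdots H^{t_1}L\xi$ a normal form of length $l$, the case $l=0$ being $\xi$. By Step 1, applying $H$, $L$ or $L^*$ to a normal form gives a scalar multiple of a normal form, up to an error $o(1)$. The scalars are those produced by \eqref{eq:model}. In the model, normal forms of positive length are orthogonal to $\Omega$. Induction on $m$ therefore gives
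\begin{equation}\label{eq:normal}
\cK^m\xi=\Big(\int u^m\,d\sigma\Big)\xi+\zeta+o(1),
\end{equation}
where $\zeta$ is a fixed linear combination of normal forms of positive length.

\emph{Step 3: Normal forms of positive length do not contribute.}
For $y\in\R^N$, let $V_y$ send $f\in\cE$ to the scalar random variable $y^\top f$. As a map into $L^2$, it has norm $|y|$. By \eqref{eq:local}, $\|V_yJ\|=O(\|y\|_\infty)$. Consequently the map
\[
\Pi=V_vW=\sqrt\rho\,V_v+\sqrt{1-\rho}\,V_vJ
\]
is bounded, and its second summand is $o(1)$. For the first summand, when $0\le t\le m$,
\[
\sqrt\rho\,V_vH^tL=\sqrt{1-\rho}\,\rho^{t+1}V_v(PM)^{t+1}J .
\]
Substitute $P=I-JJ^*$ again. Up to a bounded scalar, each term is $V_{(\rho M)^iv}J$ for some $0\le i\le t+1$, followed by a possibly empty product of operators $\rho\Lambda$. By \eqref{eq:test}, $\|(\rho M)^iv\|_\infty\to0$. Hence $\Pi H^tL=o(1)$, and so $\Pi\zeta\to0$ in $L^2$.

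\emph{Step 4: Conclusion.}
By \eqref{eq:intertwine}, $v_R^\top M[R]^mv_R=\Pi\cK^m\xi$ and $\Pi\xi=|v_R|^2$. Apply $\Pi$ to \eqref{eq:normal}, and use $|v_R|^2\to1$ from Lemma~\ref{l:test}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:edge}]
Fix $\epsilon>0$. By Lemma~\ref{l:model}, $\sigma$ gives positive mass to $(E_*-\epsilon,\infty)$. Choose a polynomial $q$ that lies below the indicator of this interval on $[-2B-6,2B+6]$ and has $\int q\,d\sigma=2c>0$. Take $t_0=\deg q+3$.

Let $Q$ be the spectral projection of $M[R]$ onto $(E_*-\epsilon,\infty)$. By \eqref{eq:apriori} and Proposition~\ref{p:moments}, with high probability
\[
|Qv_R|^2\ge v_R^\top q(M[R])v_R\ge c.
\]
Now take $\lceil2r/c\rceil$ conditionally independent copies $v^{(i)}$ of $v$. By Lemma~\ref{l:test}, the Gram matrix of their restrictions has norm at most $2$ with high probability. Therefore
\[
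\operatorname{rank}Q\ge\tfrac12\sum_i|Qv_R^{(i)}|^2\ge r,
\]
that is, $\lambda_r(M[R])>E_*-\epsilon$. Lemma~\ref{l:size} transfers this to $K$. Together with the upper bound and \eqref{eq:cont}, this proves the theorem.
\end{proof}

\section{Random Geometric Graphs}\label{s:rgg}

Throughout this section, $k$ is the kernel \eqref{eq:cap} and $np\ge\log n$. We have $|k|\le(np)^{-1/2}$, so $k$ is normalized for $n\ge3$. By Lemma~\ref{l:caps}(d), $n\|T\|=\theta_+=\theta$. The harmonics of degree one contribute the mass $a=d\theta^2/n$ to $\nu$. By Lemma~\ref{l:caps}(b),
\begin{equation}\label{eq:a}
a\le4p\log(1/p).
\end{equation}
Every set $S$ satisfies the trivial bounds
\begin{equation}\label{eq:trivial}
\|K[S]\|\le|S|/\sqrt{np},\qquad\|K_2[S]\|\le|S| .
\end{equation}

\subsection{Controlling small sets of points}

\begin{lemma}[Small Sets]\label{l:small}
For each integer $C\ge1$ there are constants $c_0\in(0,1)$ and $\kappa$ such that the following holds for large $n$. Suppose that
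\begin{equation}\label{eq:regime}
\theta^2\le\min\{c_0np,\ n^{1/4}\}.
\end{equation}
Then, with probability at least $1-n^{-2}$, all $S\subset[n^C]$ with $|S|\le C\log n$ satisfy
\[
\|K[S]\|\le\kappa\sqrt{\frac{\log n}{np}}+n^{-1/20},\qquad\|K_2[S]-I\|\le n^{-1/20}.
\]
\end{lemma}

\begin{proof}
Put $N=n^C$ and $\ell=C\log n$. Note that $\bt^2\le\theta^2/(np)$.

\emph{Case 1: $p>n^{-1/2}$.} The first bound follows from \eqref{eq:trivial}. By Lemma~\ref{l:caps}(b), $d\ge np/(3\theta^2)\ge n^{1/4}/3$. By Lemma~\ref{l:caps}(a), with probability at least $1-n^{-2}$ all inner products of distinct points are at most $n^{-1/10}$ in absolute value. The second bound now follows from \eqref{eq:kt}.

\emph{Case 2: $p\le n^{-1/2}$.} Put $h=2(4C+18)^2$, and require $c_0\le1/64$. Since $\bt^2\le c_0$, Lemma~\ref{l:caps}(c) gives $d\ge\log n/(22c_0)$. Take $c_0$ small enough in terms of $C$. Then, by Lemma~\ref{l:caps}(a), the event
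\[
\mathcal G=\big\{|\ip{x_i}{x_j}|\le1/h\ \text{ for all distinct }i,j\le N\big\}
\]
has probability at least $1-n^{-3}$.

Suppose that $|\ip xy|\le1/2$. A point adjacent to both $x$ and $y$ has inner product at least $2\tau/\sqrt3$ with $(x+y)/|x+y|$. By Lemma~\ref{l:caps}(a), such points have measure $p'\le(2p)^{1.15}$. Therefore
\[
|k_2(x,y)|=\frac{|p'-p^2|}{p(1-p)}\le4(2p)^{0.15}\le5n^{-0.075}.
\]
This proves the second bound on $\mathcal G$.

For the first bound, consider $h$ unit vectors whose pairwise inner products are at most $1/h$ in absolute value. Their sum has squared norm at most $2h$. A fresh point is therefore adjacent to all of them with probability at most
\[
F\big(\tau\sqrt{h/2}\big)\le(2p)^{4C+18}.
\]
Suppose that $\mathcal G$ holds, and that the geometric graph on the $N$ points has a subgraph on $t\le\ell$ vertices with minimum degree at least $2h$. Order these vertices arbitrarily. In this order or in its reverse, at least $\lceil t/2\rceil$ of them have at least $h$ earlier neighbors.

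We take a union bound over the ordered vertices, over $\lceil t/2\rceil$ positions, and over $h$ earlier neighbors for each position. Reveal the points in order. Near-orthogonality of the chosen neighbors is determined by the earlier points. The probability of the event is thus at most
\[
\sum_{1\le t\le\ell}(2N)^t\big(\ell^h(2p)^{4C+18}\big)^{\lceil t/2\rceil}\le\sum_{t\ge1}(2n^{-4})^t\le4n^{-4},
\]
where we used $\ell^h(2p)^{4C+18}\le n^{-2C-8}$ for large $n$.

Outside this event, each set $S$ with $|S|\le\ell$ can be ordered so that every vertex has fewer than $2h$ later neighbors. Its adjacency matrix is then $U+U^\top$, where $U\ge0$ has row sums at most $2h$ and column sums at most $\ell$. Hence $\|U\|\le\sqrt{2h\ell}$, and
\[
\|K[S]\|\le\frac{2\sqrt{2h\ell}+p\ell}{\sqrt{np(1-p)}} .
\]
This gives the first bound.
\end{proof}

\subsection{Proving the spectral concentration bound}

\begin{proof}[Proof of Theorem~\ref{t:logfree}]
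By enlarging the constant, we may assume that $n$ is large. We apply Theorem~\ref{t:norm} with $\eta=1$ and $m=\lceil2\log n\rceil$, and we take $C=24$ in Lemma~\ref{l:small}.

If \eqref{eq:regime} holds, we may take $v=2$, $b=\kappa+1$ and $\delta=n^{-2}$. Otherwise $\theta^2\ge c_0\log n$, and \eqref{eq:trivial} gives $2\sqrt v+b=O(\sqrt{\log n})=O(\theta)$ with $\delta=0$. In both cases, $\|K\|=O(1+\theta)$ with probability at least $1-1/n$. It remains to multiply by $\sqrt{np(1-p)}$.
\end{proof}

\subsection{Determining the second eigenvalue}

\begin{proof}[Proof of Theorem~\ref{t:full}]
We have $A+pI=\sqrt{np(1-p)}\,K+p\mathbf 1\mathbf 1^\top$. By interlacing,
\[
\lambda_2(K)\le\frac{\lambda_2(A)+p}{\sqrt{np(1-p)}}\le\lambda_1(K).
\]
So it suffices to show that, with high probability,
\[
\|K\|\le(1+o(1))E(\theta,a)\qquad\text{and}\qquad\lambda_2(K)\ge(1-o(1))E(\theta,a).
\]
Passing to a subsequence, either $\theta$ is bounded or $\theta\to\infty$.

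\emph{Case 1: $\theta$ is bounded.} Then $\tau\le\bt\to0$, and $d\to\infty$ by Lemma~\ref{l:caps}(b). By Lemma~\ref{l:caps}(d), $\theta':=\sup_{j\ge2}|\theta_j|\to0$.

We check local incoherence. Along a subsequence with $p>n^{-1/2}$, we have $d\ge n^{1/4}/3$ and $|k|\le n^{-1/4}$, so Corollary~\ref{c:kernel} applies. Suppose instead that $p\le n^{-1/2}$. Condition \eqref{eq:regime} holds for large $n$, so Lemma~\ref{l:small} controls $K[S]$ and $K_2[S]$. For $t\ge3$, write
\[
k_t(x,y)=n\big\langle k(x,\cdot),(nT)^{t-2}k(y,\cdot)\big\rangle,
\]
and split $nT$ into its parts on $\cY_1$ and on $\cY_1^\perp$. This gives
\[
\|K_t[S]\|\le a\,\theta^{t-2}|S|+(\theta')^{t-2}\|K_2[S]\|,
\]
which tends to zero by \eqref{eq:a}. Hence so does the off-diagonal part of $K_t[S]$.

Theorem~\ref{t:edge} now applies to both $k$ and $-k$. Along a further subsequence, $a$ and $\theta$ converge, and $\nu$ has the same weak limit as $(1-a)\delta_0+a\delta_\theta$. The argument for \eqref{eq:cont} gives $\edge(k)=E(\theta,a)+o(1)$. For $-k$, the spectrum of $-nT$ lies below $\theta'$, so the choice $\omega=1$ in \eqref{eq:edge} gives $\edge(-k)\le2+o(1)$. Since $E(\theta,a)\ge2$, both claims follow.

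\emph{Case 2: $\theta\to\infty$.} Here $E(\theta,a)=(1+o(1))\theta$. Fix $\eta>0$, and apply Theorem~\ref{t:norm} with $m=\lceil\log n/\log(1+\eta)\rceil$. Choose $C\ge24$ in Lemma~\ref{l:small} so that $m+1\le C\log n$.

If \eqref{eq:regime} holds, we may take $2\sqrt v+b=O(1)$. Otherwise $\theta^2/\log n\to\infty$, and \eqref{eq:trivial} gives $2\sqrt v+b=O(\sqrt{\log n})=o(\theta)$. Thus $\|K\|\le(1+\eta+o(1))\theta$ with high probability.

For the lower bound, let $\phi_1$ and $\phi_2$ be the first two coordinate functions multiplied by $\sqrt d$. They are orthonormal, $\E\phi_l^4\le3$, and $nT\phi_l=\theta\phi_l$. For $l,l'\in\{1,2\}$, put
\[
Y_{ll'}=\frac1n\sum_{i\ne j}\phi_l(x_i)k(x_i,x_j)\phi_{l'}(x_j).
\]
Then $\E Y=(1-1/n)\theta I$. Each summand has second moment at most $3/n$, by $\phi_l(x)^2\phi_{l'}(y)^2\le(\phi_l(x)^4+\phi_{l'}(y)^4)/2$. Its conditional mean given either point has second moment at most $3\theta^2/n^2$. Hence $\operatorname{Var}Y_{ll'}\le(12\theta^2+6)/n$, and $Y/\theta\to I$ in probability. The vectors $n^{-1/2}(\phi_l(x_i))_{i\le n}$ are asymptotically orthonormal. By the min-max principle, $\lambda_2(K)\ge(1-o(1))\theta$.
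\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse} and Corollary~\ref{c:critical}]
Let $E_0=\inf_{\omega>\theta}(\omega+\omega^{-1})$. It equals $2$ for $\theta\le1$ and $\theta+\theta^{-1}$ for $\theta>1$. Clearly $E(\theta,a)\ge E_0$. The choice $\omega=\max\{\theta,1\}+\sqrt a$ in \eqref{eq:E} gives $E(\theta,a)\le E_0+2\sqrt a$. When $p\to0$, \eqref{eq:a} gives $a\to0$, and Theorem~\ref{t:sparse} follows from Theorem~\ref{t:full}.

For the corollary, Lemma~\ref{l:caps}(b) gives $\bt^2\le2\log(1/p)/d$. This shows that $\theta\to0$ if $\gamma=\infty$, and that $\bt\to0$ in all cases. For finite $\gamma$, Lemma~\ref{l:caps}(c) then gives $\theta^2\to1/\gamma$.
\end{proof}

\section{Conclusions}

We have determined the second eigenvalue of the spherical random geometric graph to leading order, in every dimension $d\ge3$, for all expected degrees $np\gg\log n$ with $p\le1/2$. For sparse graphs, the geometry changes this eigenvalue precisely below the dimension $2np\log(1/p)$. The proof treats a kernel matrix as a square-free quadratic form in independent selectors and decouples it exactly. This reduces its norm to the integral operator and to sets of $O(\log n)$ points. Our results do not give the leading constant when $np\asymp\log n$, and they do not describe the fluctuations of $\lambda_2(A)$.

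\end{document}
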